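\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathdots,cite}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bGEX}{\bG^{\mathrm{EX}}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Short Proof for Convolutional Codes with Maximum Column Sum Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The column sum rank of a convolutional code measures how much rank a network can lose before a streamed packet misses its deadline. Mahmood, Badr and Khisti obtained optimal codes for this metric from a block Hankel matrix that stays super-regular under block diagonal changes of basis over the ground field. We give a short, self-contained proof of their result, for the same codes and the same field size. Where the original argument locates the highest power in each minor, we locate the lowest, which takes one exchange of two columns. The proof needs neither a normal nor a primitive element. With other exponents, it also lowers the extension degree from exponential to cubic in the length and the memory.
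\end{abstract}

\section{Introduction}

A receiver that plays a live stream has only a short window in which to recover each packet. On a single link, the number of erasures that a convolutional code can tolerate in this window is governed by its column Hamming distance \cite{GRS,TRS}. In a linearly coded network, failures instead lower the rank of the transfer matrix. Mahmood, Badr and Khisti \cite{MBK} identified the column sum rank as the right distance for this setting. They constructed Maximum Sum Rank (MSR) codes, for which this distance is optimal up to the code memory, for every length, dimension, memory and ground field. Their main result has two parts. A certain block Hankel matrix remains super-regular when multiplied by a non-singular block diagonal matrix over the ground field \cite[Theorem~5]{MBK}, and suitable rows of that matrix generate an MSR code \cite[Theorem~6]{MBK}.

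The proof in \cite{MBK} develops the Moore structure of the product, several degree inequalities and a staircase form for its sub-matrices. These reduce the problem to an argument of Almeida, Napp and Pinto \cite{ANP13}, which shows that a non-trivial minor has a unique term of highest degree. That term depends on the pattern of zeros. It is found recursively, through a case distinction and an auxiliary permutation that is itself built recursively. The same authors later gave a more general criterion for super-regularity \cite{ANP16}. Subsequent work applies the construction of \cite{MBK} to local repair \cite{MN} and characterizes systematic MSR encoders \cite{AMN}. We know of no proof of the two theorems that avoids the highest-degree argument.

In this work we use the lowest power instead. The exchange that lowers the order of a term always moves away from the zero blocks, so the pattern of zeros needs no analysis. A direct count then gives the distance of the code. No result of the papers above is used.

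Several ingredients come from earlier work. The matrix, and the treatment of its minors as polynomials of bounded degree, are from \cite{ANP13,MBK}. Column reduction inside each block is used in \cite{MBK} to separate the highest degrees, and our count is a direct form of the rank conditions in \cite[Theorem~3]{MBK} and \cite[Theorem~2.4]{GRS}. The exchange is the classical proof of the rearrangement inequality \cite[Ch.~X]{HLP}. Alfarano, Napp, Neri and Requena \cite{ANNR} used monomials of lowest degree and quadratically growing exponents for a different family of codes, built from Vandermonde blocks for the Hamming metric. Our contribution is the observation that, for the matrices of \cite{MBK}, passing to the lowest power reduces the whole difficulty to one exchange.

Section~\ref{sec:bg} gives the definitions. Section~\ref{sec:sr} proves that super-regularity is preserved. Section~\ref{sec:code} derives the MSR property and then reduces the field size.

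\section{Background}
\label{sec:bg}

Fix a prime power $q$ and integers $1\le k\le n$ and $m\ge0$. Throughout, $\alpha\in\F_{q^M}$ is any element of degree $M$ over $\F_q$. Thus no non-zero polynomial in $\F_q[X]$ of degree less than $M$ vanishes at $\alpha$. Every primitive element has this property, including the primitive normal elements required in \cite{MBK}.

\subsection{The Column Sum Rank Distance}

The \emph{rank} of a row vector $\bx\in\F_{q^M}^n$ is the dimension of the $\F_q$-span of its entries. By the rank--nullity theorem, the column vectors $\bv\in\F_q^n$ with $\bx\bv=0$ form a space of dimension $n-\rank\bx$, which we call the \emph{kernel} of $\bx$.

A convolutional code $\mathcal{C}[n,k,m]$ is given by matrices $\bG_0,\dots,\bG_m\in\F_{q^M}^{k\times n}$, where $\bG_0$ has rank $k$. For $j\le m$, it maps source packets $\bs_t\in\F_{q^M}^k$ to channel packets by $(\bx_0,\dots,\bx_j)=(\bs_0,\dots,\bs_j)\bGEX_j$, where
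\[
\bGEX_j=\begin{pmatrix}
\bG_0&\bG_1&\dots&\bG_j\\
&\bG_0&\dots&\bG_{j-1}\\
&&\ddots&\vdots\\
&&&\bG_0
\end{pmatrix}.
\]
Its $j$-th \emph{column sum rank distance} is
\[
d_R(j)=\min_{\bs_0\ne\bzero}\ \sum_{t=0}^j\rank\bx_t .
\]
The code is \emph{MSR} if $d_R(j)=(n-k)(j+1)+1$ for all $0\le j\le m$.

\subsection{Super-regular Matrices}

A \emph{term} of a determinant is one of the signed products in its Leibniz expansion, so each term comes from a pairing of the rows with the columns. A matrix is \emph{super-regular} if every square sub-matrix whose determinant has a non-zero term is non-singular.

The \emph{order} of a non-zero polynomial is the smallest exponent that occurs in it. Orders add under multiplication.

\section{Preservation of Super-regularity}
\label{sec:sr}

\subsection{The Block Hankel Matrix}

For $0\le j\le m$, let $\bT_j$ be the $n\times n$ matrix with entries
\begin{equation}
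\label{eq:Tj}
T_j(r,s)=\alpha^{q^{nj+r+s}},\qquad 0\le r,s<n,
\end{equation}
and let
\[
\bT=\begin{pmatrix}
&&&\bT_0\\
&&\bT_0&\bT_1\\
&\iddots&\vdots&\vdots\\
\bT_0&\dots&\bT_{m-1}&\bT_m
\end{pmatrix}.
\]
Number the rows and columns from $0$ to $n(m+1)-1$. Call a position $(a,b)$ \emph{occupied} if it lies outside the zero blocks, that is, if $\lfloor a/n\rfloor+\lfloor b/n\rfloor\ge m$. The entry of $\bT$ at such a position is $\alpha^{q^{a+b-nm}}$. An occupied position stays occupied when $a$ or $b$ increases.

The following statement contains \cite[Theorem~5]{MBK}.

\begin{thm}
\label{thm:sr}
Let $M\ge q^{n(m+2)-1}$, and let $\bA_0,\dots,\bA_m\in\F_q^{n\times n}$ be non-singular. Then $\bF=\bT\diag(\bA_0,\dots,\bA_m)$ is super-regular, and its entries at the occupied positions are non-zero.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:sr}}

\begin{IEEEproof}
The matrix $\bF$ is zero at the unoccupied positions. It therefore suffices to show that a square sub-matrix $\bD$ is non-singular whenever some term of $\det\bD$ uses only occupied positions. The $1\times1$ case gives the claim about entries.

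\emph{Step 1: Pass to polynomials.}
Replacing $\alpha$ by an indeterminate $X$ in \eqref{eq:Tj} gives a matrix $\bD(X)$ over $\F_q[X]$ with $\bD(\alpha)=\bD$. Its rows keep their indices from $\bF$. The entries in row $a$ have degree at most $q^{a+n-1}$, so
\begin{equation}
\label{eq:deg}
\deg\det\bD(X)\le\sum_{a=0}^{n(m+1)-1}q^{a+n-1}<q^{n(m+2)-1}\le M.
\end{equation}
Hence we need only show that $\det\bD(X)$ is not the zero polynomial.

\emph{Step 2: Label the columns.}
For each $t$, the columns of $\bA_t$ that $\bD$ uses are linearly independent. After Gaussian elimination among these columns, we may assume that their first non-zero entries lie in distinct rows. This multiplies $\det\bD(X)$ by a non-zero constant and leaves every column in its block.

If such a column of $\bA_t$ has its first non-zero entry $c$ in row $s$, where $0\le s<n$, give the corresponding column of $\bD(X)$ the label $b=nt+s$. The labels are distinct. The entry in row $a$ of the column labelled $b$ is zero if $(a,b)$ is unoccupied, and otherwise equals
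\begin{equation}
\label{eq:entry}
cX^{q^{a+b-nm}}+\text{higher powers of }X,\qquad c\ne0.
\end{equation}

\emph{Step 3: Exchange.}
By hypothesis and \eqref{eq:entry}, $\det\bD(X)$ has a non-zero term. Take any non-zero term of least order. Suppose that it pairs row $a$ with label $b$ and row $a'$ with label $b'$, where $a<a'$ and $b<b'$. Since $(a,b)$ is occupied, so are $(a,b')$ and $(a',b)$. Exchanging $b$ and $b'$ thus gives another non-zero term, and by \eqref{eq:entry} its order is smaller by
\begin{equation}
\label{eq:swap}
q^{-nm}\,(q^{a'}-q^{a})(q^{b'}-q^{b})>0.
\end{equation}
This is a contradiction. So the term pairs the rows in increasing order with the labels in decreasing order. There is only one such pairing. The term of least order is therefore unique, its lowest monomial cannot cancel, and $\det\bD(X)\ne0$.
\end{IEEEproof}

\begin{rem}
To raise the degree one would have to make the opposite exchange, from $(a,b'),(a',b)$ to $(a,b),(a',b')$. The position $(a,b)$ may then fall in a zero block. This obstruction is the source of the case analysis in \cite{ANP13}, and it never arises in Step~3.
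\end{rem}

\subsection{Example Illustrating the Proof}

Let $q=2$, $n=2$ and $m=1$. Select the rows $1,2,3$, a column $(1,1)^{\mathsf T}$ of $\bA_0$, and columns $(1,1)^{\mathsf T}$ and $(1,0)^{\mathsf T}$ of $\bA_1$. Step~2 replaces the last of these by $(0,1)^{\mathsf T}$ and gives
\[
\bD(X)=\begin{pmatrix}
0&X^2+X^4&X^4\\
X+X^2&X^4+X^8&X^8\\
X^2+X^4&X^8+X^{16}&X^{16}
\end{pmatrix},
\]
with column labels $0,2,3$. The four non-zero terms have orders $10$, $12$, $13$ and $19$. The least belongs to the anti-diagonal, so $\det\bD(X)=X^{10}+\text{higher powers}$.

\section{Code Construction}
\label{sec:code}

The next theorem contains \cite[Theorem~6]{MBK}. Its proof treats all the distances $d_R(0),\dots,d_R(m)$ at once.

\begin{thm}
\label{thm:msr}
Let $M\ge q^{n(m+2)-1}$ and $0\le i_1<\dots<i_k<n$. For $0\le j\le m$, let $\bG_j$ consist of the rows $i_1,\dots,i_k$ of $\bT_j$. Then $\bG_0,\dots,\bG_m$ define an MSR code $\mathcal{C}[n,k,m]$.
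\end{thm}

\begin{IEEEproof}
Fix $0\le j\le m$. By Theorem~\ref{thm:sr} with identity matrices $\bA_t$, the first $k$ columns of $\bG_0$ form an invertible matrix. Thus $\bG_0$ has rank $k$. Moreover, we can choose $\bs_0\ne\bzero,\bs_1,\dots,\bs_j$ in turn so that the first $k$ entries of $\bx_0$ are $1,0,\dots,0$ and the first $k$ entries of each later $\bx_t$ are zero. Hence $d_R(j)\le(n-k)(j+1)+1$.

For the reverse inequality, suppose that $\bs_0\ne\bzero$ and $\sum_{t=0}^j\rank\bx_t\le(n-k)(j+1)$. The kernel dimensions $\rho_t=n-\rank\bx_t$ then sum to at least $k(j+1)$. Let $h\in\{0,\dots,j\}$ be the least index with
\[
\rho_0+\dots+\rho_h\ge k(h+1).
\]
For $t\le h$, choose a non-singular $\bA_t\in\F_q^{n\times n}$ whose first $\rho_t$ columns are a basis of the kernel of $\bx_t$. For $t>h$, let $\bA_t$ be the identity.

The product $\bGEX_h\diag(\bA_0,\dots,\bA_h)$ is a sub-matrix of $\bF$ up to the order of its rows, since its block row $u$ is taken from block row $m-u$ of $\bF$. Its block $(u,t)$ is occupied exactly when $t\ge u$. Among the columns of this product that come from the kernel bases, keep the leftmost $k(h+1)$. They form a square matrix $\bD$ with $(\bs_0,\dots,\bs_h)\bD=\bzero$, so $\bD$ is singular.

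On the other hand, the minimality of $h$ gives $\sum_{t<u}\rho_t\le ku$ for $0\le u\le h$. Counting from $1$, the columns $ku+1,\dots,k(u+1)$ of $\bD$ therefore come from blocks $t\ge u$, while the rows with these numbers form block row $u$. Thus the whole diagonal of $\bD$ is occupied. By Theorem~\ref{thm:sr}, $\bD$ is non-singular, which is a contradiction.
\end{IEEEproof}

\subsection{Field Size}

The proof of the result of \cite{MBK} is now complete. It never used the linearity of the Frobenius map, so the exponents $q^i$ can be replaced by much smaller ones.

\begin{thm}
\label{thm:small}
Put $e_i=i(i+1)/2$ and replace \eqref{eq:Tj} by $T_j(r,s)=\alpha^{e_{nj+r+s}}$. Then the conclusions of Theorems~\ref{thm:sr} and~\ref{thm:msr} hold for every $q$ and every
\[
M>\binom{n(m+2)}{3}.
\]
\end{thm}

\begin{IEEEproof}
The exponents enter the two proofs only through \eqref{eq:deg}, \eqref{eq:entry} and \eqref{eq:swap}. The sum in \eqref{eq:deg} becomes
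\[
\sum_{a=0}^{n(m+1)-1}e_{a+n-1}\le\sum_{i=0}^{n(m+2)-2}e_i=\binom{n(m+2)}{3}<M.
\]
Since $e_0<e_1<\cdots$, the expansion \eqref{eq:entry} holds with lowest exponent $e_{a+b-nm}$. Finally, with $i=a+b-nm$, $y=a'-a$ and $z=b'-b$, the decrease in \eqref{eq:swap} becomes
\[
e_i+e_{i+y+z}-e_{i+y}-e_{i+z}=yz>0.
\]
Everything else is unchanged.
\end{IEEEproof}

For $q=2$ and $n=4$, the guaranteed extension degree falls from $2048$ to $221$ when $m=1$, and from $524288$ to $1141$ when $m=3$. Both bounds are only sufficient. For instance, a code $\mathcal{C}[4,2,1]$ with $M=11$ was verified numerically in \cite{MBK}.

\section{Conclusion}

The MSR construction of Mahmood, Badr and Khisti rests on one fact: after column reduction, every non-trivial minor has a unique term of least order. This fact follows from a single exchange, and it holds equally for quadratic exponents, which give explicit MSR codes with extension degree $O(n^3(m+1)^3)$ over any ground field. We have not addressed the smallest field over which MSR codes exist.

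\end{document}
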